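\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\nh}{\mathfrak{h}}
\newcommand{\nm}{\mathfrak{m}}
\newcommand{\ns}{\mathfrak{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Hilbert transform, Haar shifts and martingale transforms with operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Hilbert transform can be bounded on an operator-weighted $L^2$ space, with norm
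  arbitrarily close to one, while a martingale transform is unbounded in every dyadic
  grid. Thus Bourgain's theorem fails for operator weights, and the theorem of Petermichl
  and Pott has no converse. We prove that the converse becomes true if the Hilbert
  transform is replaced by the dyadic Hilbert transform.
\end{abstract}

\section{Introduction}

For functions with values in a Banach space, the Hilbert transform and the martingale
transforms are bounded or unbounded together. \textsc{Burkholder} \cite{Bur} passed from
martingale transforms to the Hilbert transform, and \textsc{Bourgain} \cite{Bou} went the
other way. The same equivalence holds in $L^2(W)$ for a matrix weight $W$, because by the
work of \textsc{Treil}--\textsc{Volberg} \cite{TV} both properties amount to the $A_2$
condition. For weights with values in the operators on an infinite dimensional Hilbert
space this route is closed: \textsc{Gillespie}--\textsc{Pott}--\textsc{Treil}--\textsc{Volberg}
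\cite{GPTV1,GPTV2} showed that $A_2$ implies neither property.

\medskip

Write $\nh(W)$ for the norm of the Hilbert transform on $L^2(W)$, and $\nm(W)$ for the
supremum of the norms of the martingale transforms in all dyadic grids.
\textsc{Petermichl}--\textsc{Pott} \cite{PP} proved that Burkholder's half of the
equivalence survives for operator weights:
\[ \nm(W)<\infty \quad\Longrightarrow\quad \nh(W)<\infty . \]
\textsc{Pott} \cite{Pott} later found a reverse H\"older condition that makes both
quantities finite. To our knowledge, Bourgain's half has remained open. We show that it is
false. For $d\times d$ matrix weights, $\nm(W)$ can grow like any power $d^\alpha$ with
$\alpha<1$ while $\nh(W)$ stays bounded.

\medskip

The argument in \cite{PP} has two steps. The martingale transforms control the Haar shift
of \textsc{Petermichl} \cite{Pet}, and that shift averages to the Hilbert transform. Our
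second result says that information is lost only in the averaging. For an $A_2$ weight,
any nontrivial Haar shift, taken in all grids, controls the martingale transforms. For the
dyadic Hilbert transform $\Sh_0$ of \textsc{Domelevo}--\textsc{Petermichl} \cite{DP1} one
need not even assume $A_2$. This is in contrast with Banach spaces. There the norm of
$\Sh_0$ is comparable to that of the Hilbert transform \cite{DP1,DP2} and, by the examples
of \textsc{Lorist}--\textsc{van Neerven} \cite{LvN}, not comparable to the UMD constant.

\medskip

Our example uses widely separated frequencies, as do \cite{Bou} and \cite{DP1}. Related
transfers from matrices to oscillating matrix functions occur in the estimates for Hankel
operators in \cite{GPTV0,NPTV}. We combine this with a conditional basis in the manner of
\textsc{Babenko} \cite{Bab} and with the easy half of the theorem of
\textsc{Helson}--\textsc{Szeg\H{o}} \cite{HS}. The use of a lacunary spectrum to destroy
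square function estimates is familiar from \textsc{McIntosh}--\textsc{Yagi} \cite{MY}. For
the positive result we use the random grids of
\textsc{Nazarov}--\textsc{Treil}--\textsc{Volberg} \cite{NTV}. The point is that the
variance of a randomly placed shift dominates a square function. The return to a fixed grid
is an almost diagonal estimate in the style of \textsc{Frazier}--\textsc{Jawerth}
\cite{FJ}. Such estimates were developed for operator weights by
\textsc{Hyt\"onen}--\textsc{Li}--\textsc{Yang}--\textsc{Yuan} \cite{HLYY}, and we prove
the case that we need.

\section{Main results}

Let $\mathcal{K}$ be a separable complex Hilbert space with norm $|\cdot|$. An operator
weight is a weakly measurable function $W$ on $\R$ whose values are bounded positive
invertible operators on $\mathcal{K}$, such that $\langle W^{\pm1}v,v\rangle$ is locally
integrable for each $v\in\mathcal{K}$. Put
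\[ \|f\|_W^2=\int_\R\langle W(x)f(x),f(x)\rangle\dd x . \]
A test function is a bounded measurable function with compact support and with values in a
finite dimensional subspace of $\mathcal{K}$. A bounded operator $T$ on $L^2(\R)$ acts on
test functions coordinatewise, and $\|T\|_W\in[0,\infty]$ denotes the best constant in
$\|Tf\|_W\leqslant C\|f\|_W$. With $E_If=\chi_I|I|^{-1}\int_If$, the $A_2$ characteristic is
\[ Q(W)=\sup_I\|E_I\|_W^2 , \]
the supremum being over all intervals. The Hilbert transform $\HH$ has kernel
$\frac1{\pi(x-y)}$, and $\nh(W)=\|\HH\|_W$.

\medskip

A grid $\D=\bigcup_{j\in\mathbb{Z}}\D_j$ consists of partitions $\D_j$ of $\R$ into half
open intervals of length $r2^{-j}$, for some $r\in[1,2)$, such that the left and right
halves $I_-,I_+$ of each $I\in\D_j$ belong to $\D_{j+1}$. We call the $\D_j$ generations.
For a scalar function $u$ and an interval $J=[x,x+t)$ write
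\[ u_J(y)=t^{-1/2}u\Big(\frac{y-x}{t}\Big),\qquad (f,u)=\int_\R f\bar u . \]
With $h=\chi_{[1/2,1)}-\chi_{[0,1/2)}$, the $h_I$ are the Haar functions. The martingale
transforms are
\[ T_\sigma f=\sum_{I\in\D}\sigma_I(f,h_I)h_I,\qquad\sigma_I=\pm1, \]
and $\nm(W)$ is the supremum of $\|T_\sigma\|_W$ over all grids and signs.

\begin{theorem}\label{thm-example}
  Let $0<\alpha<1$, $\gamma=\pi\alpha/2$ and $K_\alpha=(1+\sin\gamma)/\cos\gamma$.
  \begin{enumerate}
    \item[(a)] For every $d$ there is a $d\times d$ matrix weight $W$ with
    $\nh(W)\leqslant K_\alpha$ such that in every grid some martingale transform satisfies
    $\|T_\sigma\|_W\geqslant c_\alpha d^\alpha$. Here $c_\alpha>0$ depends only on $\alpha$.
    \item[(b)] There are a norm continuous operator weight $W$ with
    $\nh(W)\leqslant K_\alpha$ and a function $\sigma:(0,\infty)\to\{-1,1\}$ such that in
    every grid the transform with signs $\sigma_I=\sigma(|I|)$ satisfies
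    $\|T_\sigma\|_W=\infty$.
  \end{enumerate}
\end{theorem}

Note that $K_\alpha\to1$ as $\alpha\to0$.

\medskip

A Haar shift $\Sh$ is given by finitely many real numbers $a_{IJ}$, indexed by pairs of
dyadic subintervals of $[0,1)$. In the grid $\D$ it acts by
\[ \Sh^\D f=\sum_{K\in\D}\sum_{I,J}a_{IJ}\,(f,h_{K(I)})\,h_{K(J)}, \]
where $K(I)$ is the image of $I$ under the increasing affine map of $[0,1)$ onto $K$. Its
norm on $L^2(\R)$ is at most $\sum|a_{IJ}|$. We call $\Sh$ trivial if it is a multiple of
the identity in the standard grid. The shift of \cite{Pet} is nontrivial, and so is the
dyadic Hilbert transform, given by $\Sh_0h_{K_+}=h_{K_-}$ and $\Sh_0h_{K_-}=-h_{K_+}$. Put
$\ns(W)=\sup_\D\|\Sh^\D\|_W$.

\begin{theorem}\label{thm-shift}
  Let $\Sh$ be a nontrivial Haar shift. For every operator weight,
  \[ \ns(W)\lesssim\nm(W)^3\qquad\text{and}\qquad\nm(W)\lesssim Q(W)^4\,\ns(W)^2, \]
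  with constants that depend only on $\Sh$. For $\Sh=\Sh_0$ one has
  $Q(W)\leqslant\ns(W)^4$, and therefore
  \[ \ns(W)^{1/3}\lesssim\nm(W)\lesssim\ns(W)^{18}. \]
\end{theorem}

The upper bound for $\ns(W)$ is essentially in \cite{PP}. The new part is the upper bound
for $\nm(W)$. We make no claim that the exponents are optimal. Together the theorems show
that no Haar shift is a faithful model of the Hilbert transform for operator weights.

\begin{corollary}\label{cor}
  For the weight of Theorem \ref{thm-example}(b), every nontrivial Haar shift has
  $\ns(W)=\infty$.
\end{corollary}

We first construct the example and then turn to Theorem \ref{thm-shift}.

\section{Proofs}

\paragraph{A sectorial Toeplitz matrix}

Let $\varphi(z)=\big(\frac{1+z}{1-z}\big)^\alpha=\sum_{l\geqslant0}c_lz^l$. This function
belongs to $H^1$ of the disc and takes its values in the sector
$|\arg w|\leqslant\gamma$. Let $N$ be the nilpotent shift on $\C^d$, so that $Ne_k=e_{k+1}$
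for $k<d$ and $Ne_d=0$. Comparing coefficients, we get for $|\zeta|\leqslant1$ and
$v\in\C^d$
\begin{equation}\label{toeplitz}
  \langle\varphi(\zeta N)v,v\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\zeta e^{i\theta})
  \Big|\sum_{k=1}^dv_ke^{ik\theta}\Big|^2\dd\theta .
\end{equation}
Hence the Hermitian part $G(\zeta)=\re\varphi(\zeta N)$ is positive definite, and
\begin{equation}\label{sector}
  \pm\im\varphi(\zeta N)\leqslant(\tan\gamma)\,G(\zeta).
\end{equation}

Write $G=G(1)$. Let $v^+$ be the vector with all entries $1$, and $v^-$ the vector with
entries $(-1)^k$. We have $\re\varphi(e^{i\theta})=\cos\gamma\,|\cot(\theta/2)|^\alpha$.
With $F(\theta)=\sin^2(d\theta/2)/\sin^2(\theta/2)$, formula \eqref{toeplitz} gives
\[ \langle Gv^\pm,v^\pm\rangle=\frac{\cos\gamma}{2\pi}\int_{-\pi}^\pi
   F(\theta)\,|\cot(\theta/2)|^{\pm\alpha}\dd\theta . \]
Now $F(\theta)\geqslant d^2/2$ for $|\theta|\leqslant1/d$, and
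$F(\theta)\leqslant\min(d^2,\pi^2/\theta^2)$ on $[-\pi,\pi]$. Since $\alpha<1$, it follows
that
\begin{equation}\label{conditional}
  \langle Gv^+,v^+\rangle\gtrsim_\alpha d^{1+\alpha},\qquad
  \langle Gv^-,v^-\rangle\lesssim_\alpha d^{1-\alpha}.
\end{equation}

\paragraph{Modulation and the bound for $\HH$}

Let $M\geqslant2$ be a large number, to be fixed below, and put
\[ n_k=M^{2k},\qquad U(x)=\operatorname{diag}\big(e^{2\pi in_1x},\ldots,e^{2\pi in_dx}\big). \]
Hardy spaces will now refer to the upper half plane.

\begin{lemma}\label{lem-hilbert}
  If $b\in H^\infty$ and $|b|\leqslant1$, then the weight $W(x)=U(x)G(b(x))U(x)^*$
  satisfies $\nh(W)\leqslant K_\alpha$.
\end{lemma}

\begin{proof}
  The matrix function $\Phi=U\varphi(bN)U^*$ is triangular, with entries
  \[ c_{k-l}\,b(x)^{k-l}e^{2\pi i(n_k-n_l)x},\qquad k\geqslant l . \]
  They belong to $H^\infty$ because the $n_k$ increase. By \eqref{sector} we can write
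  $\Phi=W^{1/2}(1+iB)W^{1/2}$, where $B(x)$ is Hermitian with norm at most $\tan\gamma$.
  In particular
  \[ \|1-\cos^2\gamma\,(1+iB)\|^2\leqslant\sin^4\gamma+\cos^4\gamma\tan^2\gamma=\sin^2\gamma . \]
  Split $f\in L^2(\R;\C^d)$ as $f_++f_-$ with $f_+\in H^2$ and $f_-\perp H^2$. Since
  $\Phi f_+\in H^2$,
  \[ \Big|\int\langle Wf_+,f_-\rangle\Big|
     =\Big|\int\langle(W-\cos^2\gamma\,\Phi)f_+,f_-\rangle\Big|
     \leqslant\sin\gamma\,\|f_+\|_W\|f_-\|_W . \]
  As $\HH f=-i(f_+-f_-)$, this yields
  \[ \|\HH f\|_W^2\leqslant(1+\sin\gamma)\big(\|f_+\|_W^2+\|f_-\|_W^2\big)
     \leqslant\frac{1+\sin\gamma}{1-\sin\gamma}\,\|f\|_W^2=K_\alpha^2\|f\|_W^2 . \]
\end{proof}

\paragraph{Action of $T_\sigma$ on separated frequencies}

Lemma \ref{lem-hilbert} used only the order of the frequencies. Because they are far apart,
a martingale transform can give each of them its own sign. Put $\ell_k=M^{-2k-1}$ for
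$0\leqslant k\leqslant d$. Take any grid and any signs such that
\begin{equation}\label{signs}
  \sigma_I=(-1)^k\ \text{ if }\ \ell_k<|I|\leqslant\ell_{k-1},\ 1\leqslant k\leqslant d,
  \qquad\sigma_I=1\ \text{ if }\ |I|\geqslant1 .
\end{equation}
Let $I_0\in\D_0$, so that $1\leqslant|I_0|<2$, and let
$g_k(x)=\chi_{I_0}(x)e^{2\pi in_kx}$.

\begin{lemma}\label{lem-signs}
  The function $T_\sigma g_k$ is supported in $I_0$, and
  \[ \|T_\sigma g_k-(-1)^kg_k\|_{L^2}\leqslant14M^{-1}|I_0|^{1/2}. \]
\end{lemma}

\begin{proof}
  The operator $T_\sigma-1$ involves only intervals shorter than $I_0$, which gives the
  first claim. Let $A_k$ be the conditional expectation onto the generation whose intervals
  have length in $(\ell_k/2,\ell_k]$. Then $P_k=A_k-A_{k-1}$ is the projection onto the
  span of the $h_I$ with $\ell_k<|I|\leqslant\ell_{k-1}$, so $T_\sigma P_k=(-1)^kP_k$. On
  $I_0$ we have
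  \[ |A_kg_k-g_k|\leqslant2\pi n_k\ell_k=\frac{2\pi}M,\qquad
     |A_{k-1}g_k|\leqslant\frac2{\pi n_k\ell_{k-1}}=\frac2{\pi M}, \]
  and both functions vanish elsewhere. Thus
  $\|g_k-P_kg_k\|_{L^2}\leqslant7M^{-1}|I_0|^{1/2}$. Now apply $T_\sigma-(-1)^k$, which has
  norm at most $2$ and annihilates $P_kg_k$.
\end{proof}

Take $b=1$, so that $W=UGU^*$, and consider $f=\chi_{I_0}Uv^-$. Then
\[ \|f\|_W^2=|I_0|\langle Gv^-,v^-\rangle,\qquad
   \|\chi_{I_0}Uv^+\|_W^2=|I_0|\langle Gv^+,v^+\rangle, \]
and Lemma \ref{lem-signs} gives
\[ \|T_\sigma f-\chi_{I_0}Uv^+\|_W\leqslant14M^{-1}\big(d\,\|G\|\,|I_0|\big)^{1/2}. \]
The matrix $G$ does not depend on $M$. So for all $M$ beyond a threshold that depends only
on $d$ and $\alpha$, we obtain from \eqref{conditional}
\begin{equation}\label{lower}
  \frac{\|T_\sigma f\|_W}{\|f\|_W}\geqslant
  \frac12\Big(\frac{\langle Gv^+,v^+\rangle}{\langle Gv^-,v^-\rangle}\Big)^{1/2}
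  \geqslant c_\alpha d^\alpha .
\end{equation}
This is part (a) of Theorem \ref{thm-example}.

\paragraph{A single operator weight}

The direct sum of these weights would have unbounded values, so we use $b$ to localize
them. We now index $N$, $G$, $M$ and $U$ by $d$. Choose $M_d$ large enough for
\eqref{lower} and such that $M_{d+1}>M_d^{2d+1}$. The ranges of lengths
$(M_d^{-2d-1},M_d^{-1}]$ are then disjoint, so one function $\sigma(|I|)$ satisfies
\eqref{signs} for all $d$. Let
\[ b_d(x)=\frac1{1-i(x-x_d)/L_d},\qquad x_d=dL_d . \]
Then $b_d\in H^\infty$ and $|b_d|\leqslant1$. By continuity we can take $L_d\geqslant1$ so
large that
\begin{equation}\label{local}
  \tfrac12G_d(1)\leqslant G_d(b_d(x))\leqslant2G_d(1)\qquad\text{for }|x-x_d|\leqslant2 .
\end{equation}
On $\mathcal{K}=\bigoplus_d\C^d$ define
\[ W(x)=\bigoplus_dU_d(x)G_d(b_d(x))U_d(x)^* . \]
As $d\to\infty$ we have $b_d\to0$ uniformly on bounded sets. Moreover
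$\|\varphi(\zeta N_d)-1\|\leqslant\sum_{l\geqslant1}|c_l||\zeta|^l$ for every $d$. So the
distance of the $d$-th summand from the identity tends to zero uniformly on bounded sets.
Therefore $W$ is norm continuous with positive invertible values, and it is an operator
weight.

Lemma \ref{lem-hilbert}, applied to each summand, gives $\nh(W)\leqslant K_\alpha$. Given a
grid, let $I_0\in\D_0$ contain $x_d$, and take the function $f$ from \eqref{lower} in the
$d$-th summand. Both $f$ and $T_\sigma f$ are supported in $I_0$, so \eqref{local} gives
$\|T_\sigma\|_W\geqslant c_\alpha d^\alpha/2$. Letting $d\to\infty$ finishes the proof of
Theorem \ref{thm-example}.

\paragraph{Averages of an $A_2$ weight}

We begin the proof of Theorem \ref{thm-shift}. From here on, implicit constants depend only
on $\Sh$. By definition, $\|T\|_W$ is the supremum of the corresponding norms for the
compressions of $W$ to finite dimensional subspaces. These compressions are weights, since
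the inverse of a compression is at most the compression of the inverse. We may thus assume
$\dim\mathcal{K}<\infty$.

Write $V=W^{-1}$, and let $W_E$ and $V_E$ denote averages over a set $E$. For a locally
integrable $g$, the norm $\|g\|_V$ is the supremum of $|\int\langle f,g\rangle|$ over test
functions with $\|f\|_W\leqslant1$. Hence $\|T^*\|_V=\|T\|_W$. Multiplication by a scalar
function of modulus at most one is a contraction for both norms. We also use the standard
formula $\|E_I\|_W=\|W_I^{1/2}V_I^{1/2}\|$ and Jensen's inequality for the inverse, see
\cite{TV}. With $Q=Q(W)=Q(V)$ they give
\begin{equation}\label{A2}
  V_E^{-1}\leqslant W_E\ \text{ for sets }E,\qquad
  W_I\leqslant QV_I^{-1}\ \text{ for intervals }I,
\end{equation}
and the same with $W$ and $V$ exchanged.

\begin{lemma}\label{lem-compare}
  Let $Q<\infty$ and $\delta=1/(4Q)$. For intervals $J\subset L$,
  \[ W_L\leqslant2Q\,(|L|/|J|)^{1-\delta}\,W_J . \]
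\end{lemma}

\begin{proof}
  If $E\subset L$ has measure $|L|/2$, then \eqref{A2} gives
  \[ V_E\geqslant W_E^{-1}\geqslant\tfrac12W_L^{-1}\geqslant\tfrac1{2Q}V_L , \]
  that is, $\int_EV\geqslant\delta\int_LV$. So the integral of $V$ over any subinterval of
  half the length is at most $(1-\delta)\int_LV\leqslant2^{-\delta}\int_LV$. Apply this
  along $\lfloor\log_2(|L|/|J|)\rfloor$ nested intervals containing $J$. We obtain
  $V_J\leqslant2(|L|/|J|)^{1-\delta}V_L$. Taking inverses and using \eqref{A2} proves the
  claim.
\end{proof}

\paragraph{From martingale transforms to shifts}

Suppose $\nm=\nm(W)<\infty$. A finite sum $\sum\sigma_I(f,h_I)h_I$ is the mean of two
martingale transforms of $f$. Averaging over the signs, we get
\[ \sum_{I\in\D}|W_I^{1/2}(f,h_I)|^2\leqslant\nm^2\|f\|_W^2, \]
and likewise for $V$. The operator $f\mapsto(f,h_I)h_I$ is conjugate to $E_I$ by a
unimodular function, so $Q\leqslant\nm^2$. If $a_{IJ}\neq0$, then \eqref{A2} and Lemma
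\ref{lem-compare} for $V$ give
\[ W_{K(I)}^{-1}\leqslant V_{K(I)}\lesssim V_K\lesssim QV_{K(J)} . \]
By the Cauchy--Schwarz inequality,
\[ \Big|\int\langle\Sh^\D f,g\rangle\Big|\lesssim Q^{1/2}\nm^2\|f\|_W\|g\|_V . \]
Hence $\ns(W)\lesssim\nm^3$. For the opposite direction we assume from now on that $Q$ and
$\ns=\ns(W)$ are finite.

\paragraph{How a shift depends on the grid}

Let $\PP$ be a partition of $\R$ into intervals of equal length. There are two ways to join
its intervals in adjacent pairs. We call the resulting partitions $\PP'$ and $\PP''$ the
parents of $\PP$. Choosing successive parents by independent fair coins produces a random
grid that has $\PP$ as a generation. Let $\bar\Sh^\PP$ be the expectation of $\Sh^\D$ for
this grid. There is no difficulty with measurability, since $\Sh^\D$ is the strongly
convergent sum of the contributions of its generations. We have
\begin{equation}\label{mean}
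  \bar\Sh^\PP=\tfrac12\big(\bar\Sh^{\PP'}+\bar\Sh^{\PP''}\big),\qquad
  \|\bar\Sh^\PP\|_W\leqslant\ns .
\end{equation}

Let $u$ be a real function supported in $[0,1)$ with $|u|\leqslant1$. Let $\PP_0$ be the
partition containing $[0,1)$, let $\PP_0'$ be its parent containing $[0,2)$, and put
\[ \psi=\big(\bar\Sh^{\PP_0'}-\bar\Sh^{\PP_0}\big)^*u . \]
This is a real function in $L^2(\R)$. The construction commutes with increasing affine
changes of variable. Together with \eqref{mean}, this shows that for every $\PP$, either
parent $\PP'$ and every $J\in\PP$,
\begin{equation}\label{increment}
  \big((\bar\Sh^{\PP'}-\bar\Sh^\PP)f,u_J\big)=\pm(f,\psi_J).
\end{equation}

\begin{lemma}\label{lem-nonzero}
  If $\Sh$ is nontrivial, then $u$ can be chosen so that $\psi\neq0$.
\end{lemma}

\begin{proof}
  Suppose that $\psi=0$ for all $u$. Then \eqref{increment} gives
  $\bar\Sh^{\PP'}=\bar\Sh^\PP$ for all $\PP$. So for a fixed grid $\D$, the operator
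  $\bar\Sh^{\D_j}$ does not depend on $j$. For $I\in\D$, the function $\Sh^\D h_I$ is
  determined by finitely many ancestors of $I$. It therefore equals $\bar\Sh^{\D_j}h_I$
  when $j$ is sufficiently negative. Hence $\Sh^\D=\bar\Sh^{\D_j}$ for all $j$, and two
  grids with a common generation give the same operator.

  Take $\D$ to be the standard grid. It shares a generation with each of its translates by
  a dyadic rational. Thus $\Sh^\D$ commutes with these translations, and by continuity with
  all translations. It is a Fourier multiplier with a bounded symbol $\mu$, and
  $\mu(2\xi)=\mu(\xi)$ because $\D$ is invariant under doubling. Both $h$ and $\Sh^\D h$
  have compact support, so $\mu=\widehat{\Sh^\D h}/\hat h$ agrees almost everywhere with a
  meromorphic function. Being bounded on $\R$, this function is continuous at $0$. So $\mu$
  is constant and $\Sh$ is trivial.
\end{proof}

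We fix such a function $u$.

\paragraph{The variance as a square function}

For a test function $f$ and $J=[x,x+t)$ put
\[ a(x,t)=|W_J^{1/2}(f,\psi_J)| . \]
The next estimate is the main step.

\begin{lemma}\label{lem-variance}
  We have
  \[ \int_0^\infty\!\!\int_\R a(x,t)^2\,\frac{\dd x\dd t}{t^2}\leqslant Q\,\ns^2\|f\|_W^2 . \]
\end{lemma}

\begin{proof}
  Fix $r\in[1,2)$. Let $\omega_i\in\{0,1\}$, $i\in\mathbb{Z}$, be independent fair coins,
  and let $\D_j$ consist of the intervals
  \[ r2^{-j}[n,n+1)+r\sum_{i>j}2^{-i}\omega_i,\qquad n\in\mathbb{Z}. \]
  The coin $\omega_j$ decides which parent of $\D_j$ becomes $\D_{j-1}$. By \eqref{mean},
  the functions $X_j=\bar\Sh^{\D_j}f$ form a martingale as $j$ decreases. It takes values
  in the Hilbert space $L^2(W)$ and is bounded there by $\ns\|f\|_W$. Its increments
  $Y_j=X_{j-1}-X_j$ are orthogonal, so
  \[ \sum_j\mathbb{E}\|Y_j\|_W^2\leqslant\ns^2\|f\|_W^2 . \]
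  For $J\in\D_j$ we use \eqref{increment} and $|J|^{1/2}|u_J|\leqslant\chi_J$ to get
  \[ |W_J^{1/2}(f,\psi_J)|^2=\big\|E_J(|J|^{1/2}u_JY_j)\big\|_W^2
     \leqslant Q\|\chi_JY_j\|_W^2 . \]
  Sum over $J\in\D_j$ and take expectations. The partition $\D_j$ is translated uniformly
  modulo $t=r2^{-j}$, whence
  \[ \frac1t\int_\R a(x,t)^2\dd x\leqslant Q\,\mathbb{E}\|Y_j\|_W^2 . \]
  Now sum over $j$ and integrate over $r\in[1,2)$ against $\mathrm{d}r/r$.
\end{proof}

\paragraph{Return to a fixed grid}

We know nothing about $\psi$ except that it is real, square integrable and nonzero. This is
enough for a reproducing formula. We claim that there is a real step function $\eta$, with
compact support and mean zero, such that
\begin{equation}\label{normal}
  \int_0^\infty\overline{\hat\psi(\xi)}\,\hat\eta(\xi)\,\frac{\mathrm{d}\xi}\xi=1 .
\end{equation}
Indeed, the primitives of such step functions are dense in real $L^2(\R)$. So the functions
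$\hat\eta(\xi)/\xi$ are dense in complex $L^2(0,\infty)$. Since $\psi$ is real and nonzero,
$\hat\psi$ is a nonzero element of that space. The integral in \eqref{normal} therefore
converges absolutely, and its values form a dense real subspace of $\C$, which must be $\C$.
This proves the claim.

We fix $\eta$, which depends only on $\Sh$. Taking conjugates gives the same normalization
on the negative half line. By Plancherel's theorem in $x$ and then Fubini's theorem,
\begin{equation}\label{reproduce}
  (f,h_I)=\int_0^\infty\!\!\int_\R(f,\psi_J)(\eta_J,h_I)\,\frac{\dd x\dd t}{t^2},
  \qquad J=[x,x+t).
\end{equation}

\begin{lemma}\label{lem-fixed}
  In every grid $\D$,
  \[ \sum_{I\in\D}|W_I^{1/2}(f,h_I)|^2\lesssim
     Q^3\int_0^\infty\!\!\int_\R a(x,t)^2\,\frac{\dd x\dd t}{t^2}. \]
\end{lemma}

\begin{proof}
  Put $\rho=t/|I|$ and $\Omega_{I,t}=\{x:(\eta_J,h_I)\neq0\}$. Both $\eta$ and $h$ are step
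  functions of mean zero. Let $x\in\Omega_{I,t}$. If $\rho\leqslant1$, one of the three
  jumps of $h_I$ lies within distance $\lesssim t$ of $x$. If $\rho>1$, one of the finitely
  many jumps of $\eta_J$ lies in $I$. In both cases
  \[ |\Omega_{I,t}|\lesssim\min(t,|I|),\qquad
     \sum_{I\in\D_j}\chi_{\Omega_{I,t}}\lesssim1\quad\text{for all }j\text{ and }t. \]
  Moreover, for $x\in\Omega_{I,t}$ the intervals $I$ and $J$ lie in an interval $L$ with
  $|L|\lesssim\max(t,|I|)$. Lemma \ref{lem-compare} and $W_I\leqslant(|L|/|I|)W_L$ give
  \[ W_I\lesssim Q\rho^{\delta-1}W_J\quad\text{if }\rho\leqslant1,\qquad
     W_I\lesssim Q\rho\,W_J\quad\text{if }\rho>1 . \]
  Estimating one factor in $L^1$ and the other in $L^\infty$, we also have
  $|(\eta_J,h_I)|\lesssim\min(\rho,\rho^{-1})^{1/2}$. Insert these bounds in
  \eqref{reproduce} and apply the Cauchy--Schwarz inequality in $x$. With
  $\kappa(\rho)=\min(\rho^{\delta/2},\rho^{-1/2})$, the result is
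  \[ |W_I^{1/2}(f,h_I)|\lesssim Q^{1/2}\int_0^\infty\kappa(t/|I|)
     \Big(\frac1t\int_{\Omega_{I,t}}a(x,t)^2\dd x\Big)^{1/2}\frac{\mathrm{d}t}t . \]
  Since $\int_0^\infty\kappa(\rho)\dd\rho/\rho\lesssim Q$, the Cauchy--Schwarz inequality in
  $t$ gives
  \[ |W_I^{1/2}(f,h_I)|^2\lesssim Q^2\int_0^\infty\kappa(t/|I|)
     \int_{\Omega_{I,t}}a(x,t)^2\,\frac{\dd x\dd t}{t^2}. \]
  Sum first over $I\in\D_j$, using the bounded overlap. Then sum over $j$, using
  $\sum_j\kappa(2^j\rho)\lesssim Q$ uniformly in $\rho$.
\end{proof}

\paragraph{Duality}

Lemmas \ref{lem-variance} and \ref{lem-fixed} show that in every grid
\[ \Big(\sum_{I\in\D}|W_I^{1/2}(f,h_I)|^2\Big)^{1/2}\lesssim Q^2\ns\,\|f\|_W . \]
The adjoint $\Sh^*$ is again a nontrivial Haar shift, and its bound for the weight $V$ is
$\ns$. So the same estimate holds with $V$ in place of $W$. Since $W_I^{-1}\leqslant V_I$,
we get for test functions $f$ and $g$
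\[ \Big|\int\langle T_\sigma f,g\rangle\Big|
   \leqslant\sum_{I\in\D}|W_I^{1/2}(f,h_I)|\,|V_I^{1/2}(g,h_I)|
   \lesssim Q^4\ns^2\,\|f\|_W\|g\|_V . \]
This is the bound $\nm(W)\lesssim Q^4\ns^2$.

\paragraph{Recovering the $A_2$ condition}

Here we no longer assume $Q<\infty$. In the sum defining $\Sh_0$, only the term belonging
to $K$ connects the two halves of $K$. Thus
\[ \chi_{K_+}\Sh_0\,\chi_{K_-}\Sh_0\,\chi_{K_+}f=-(f,h_{K_+})h_{K_+} . \]
Every interval is a right half in some grid, and the operator on the right has the same
norm as $E_{K_+}$. Hence $Q(W)\leqslant\ns(W)^4$ for $\Sh=\Sh_0$. All statements of Theorem
\ref{thm-shift} are now proved.

For the Hilbert transform, let $I$ have center $c$ and put $\lambda(x)=(x-c)\chi_I(x)$. Then
\[ \lambda\,\HH(\chi_If)-\chi_I\,\HH(\lambda f)=\frac{|I|}\pi E_If , \]
so $Q(W)\leqslant\pi^2\nh(W)^2$. The weight of Theorem \ref{thm-example}(b) therefore has
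$Q(W)<\infty$ and $\nm(W)=\infty$, and Corollary \ref{cor} follows from Theorem
\ref{thm-shift}.

\end{document}
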